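\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[A short proof of the pressure formula for random SFTs]{A short proof of the pressure formula for random subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a non-trivial mixing shift of finite type with a H\"older continuous potential $f$. Keep each word of length $n$ independently with probability $\alpha$, and let $Y_n$ be the subshift of points that use only the words kept. McGoff proved that when $\alpha$ exceeds an explicit constant $\gamma_0<1$, the pressure of $f$ on $Y_n$ converges to $P_X(f)+\log\alpha$ in probability, at an exponential rate. He deduced that the escape rate of the Gibbs measure through the associated random hole converges to $-\log\alpha$. We give a short proof of both theorems for the same range of $\alpha$. A single elementary exponential moment bound replaces the combinatorial analysis of repeated words. The proof also shows that the fluctuations of the pressure are exponentially small, and we observe that $\gamma_0$ cannot be lowered.
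\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a non-trivial mixing subshift of finite type (SFT), and write $B_n(X)$ for its set of words of length $n$. Given $\alpha\in(0,1]$, form a random set $\cF_n\subset B_n(X)$ by placing each word in $\cF_n$ independently with probability $1-\alpha$. The points of $X$ in which no word of $\cF_n$ occurs make up the \textit{random SFT} $Y_n$.

This model is due to McGoff \cite{McGoff2012}, who determined the limiting probability that $Y_n$ is empty and the limiting behavior of its entropy. Versions over $\Z^d$ are treated in \cite{Broderick,MP1,MP2}. In \cite{McGoff2018}, McGoff extended the entropy theorem to the pressure of a H\"older continuous potential and applied the result to escape rates. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{McGoff2018}. The only non-elementary fact we use is the existence of Gibbs measures.

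\subsection{Pressure of random SFTs}

Let $f:X\to\R$ be H\"older continuous with Gibbs measure $\mu$, and let $P_Y(f)$ be the pressure of $f$ on a subshift $Y\subset X$. Put
\begin{equation}\label{Eqn:Gamma}
\gamma_0=\limsup_{n\to\infty}\ \max_{u\in B_n(X)}\mu(u)^{1/n}.
\end{equation}
This is the constant of \cite[Definition 2.1]{McGoff2018}. The first assertion below is \cite[Theorem 1.1]{McGoff2018}, and the second is the sharper form in which we prove it.

\begin{theorem}\label{Thm:Pressure}
With $X$, $f$ and $\mu$ as above, we have $0<\gamma_0<1$, and for any $\alpha\in(\gamma_0,1]$ and $\epsilon>0$ there is $\rho>0$ such that
\begin{equation}\label{Eqn:Main}
\PP\Bigl(\bigl|P_{Y_n}(f)-P_X(f)-\log\alpha\bigr|\geq\epsilon\Bigr)<e^{-\rho n}
\end{equation}
for all large $n$. More precisely, for any $\gamma\in(\gamma_0,\alpha)$ there are constants $C$ and $n_0$ such that, for all integers $n\geq n_0$ and $m\geq1$,
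\begin{equation}\label{Eqn:Quant}
\PP\Bigl(\bigl|P_{Y_n}(f)-P_X(f)-\log\alpha\bigr|>C/m\Bigr)\leq C\,m^2n\,(\gamma/\alpha)^n.
\end{equation}
\end{theorem}

\begin{remark}
By (\ref{Eqn:Quant}), any positive $\rho<\log(\alpha/\gamma_0)$ works in (\ref{Eqn:Main}), whatever the value of $\epsilon$. One may also let $m$ grow exponentially, so that the error and the probability of failure are both exponentially small. The optimality of $\gamma_0$ was left open in \cite[Remark 1.2]{McGoff2018}. Proposition \ref{Prop:Sharp} shows that the conclusion fails for $0<\alpha<\gamma_0$.
\end{remark}

\begin{remark}
We keep the outline of \cite{McGoff2012,McGoff2018}: surviving words bound the pressure from above, and surviving loops, which can be concatenated, bound it from below. In \cite{McGoff2018} the moments of these two quantities are controlled by five separate estimates. These rest on the repeat covers of \cite{MP1}, on block decompositions, and on a large deviations theorem for entropy-typical words.

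Two changes make all of this unnecessary. First, we weight each periodic point by the reciprocal of its survival probability. The repeats within a point then cancel from the second moment. Second, we count repeats one residue class modulo $n$ at a time. Subwords of length $n$ that start in the same class do not overlap, so they can be revealed one after another. The resulting Lemma \ref{Lemma:Key} gives both of the moment bounds that we need.

Both devices are known in other settings. The weighted second moment appears in oriented percolation, in work of Cox and Durrett \cite{CD}, who credit Kesten, and of Benjamini, Pemantle and Peres \cite{BPP}. The latter authors also split into residue classes to bound intersections of paths \cite[Lemma 3.1]{BPP}. Combining such a splitting with convexity is a method of Hoeffding \cite{Hoeffding}; see also \cite{Janson}.
\end{remark}

\subsection{Escape rate through random holes}

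The forbidden words define a hole $H_n=\{x\in X: x_0\dots x_{n-1}\in\cF_n\}$. Let $M_k$ be the set of $x\in X$ with $\sigma^ix\notin H_n$ for $0\leq i<k$, where $\sigma$ is the shift. The escape rate of $\mu$ through $H_n$ is $-\varrho(\mu:H_n)$, where
\begin{equation*}
\varrho(\mu:H_n)=\lim_{k\to\infty}\frac1k\log\mu(M_k).
\end{equation*}
The next statement is \cite[Theorem 1.4]{McGoff2018}.

\begin{theorem}\label{Thm:Escape}
In the setting of Theorem \ref{Thm:Pressure}, for any $\alpha\in(\gamma_0,1]$ and $\epsilon>0$ there is $\rho>0$ such that, for all large $n$,
\begin{equation*}
\PP\Bigl(\bigl|\varrho(\mu:H_n)-\log\alpha\bigr|\geq\epsilon\Bigr)<e^{-\rho n}.
\end{equation*}
\end{theorem}

\subsection{Outline of the paper}

Section \ref{Sect:Background} fixes notation and records standard consequences of the Gibbs property. Section \ref{Sect:Main} derives Theorem \ref{Thm:Pressure} from four estimates, which are established in Sections \ref{Sect:Repeats}--\ref{Sect:Bounds}. Section \ref{Sect:Escape} treats escape rates.

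\section{Background and notation}\label{Sect:Background}

\subsection{Symbolic dynamics}

Let $\cA$ be the finite alphabet of $X\subset\cA^{\Z}$. Non-triviality means that $X$ has at least two points. For $x\in X$ we write $x[i,j)$ for the word $x_i\dots x_{j-1}$. For a word $u$, let $[u]=\{x\in X:x[0,|u|)=u\}$ and $\mu(u)=\mu([u])$. For a set $G$ of words of equal length, let $\mu(G)=\sum_{u\in G}\mu(u)$. For a subshift $Y$, let $B_k(Y)$ be its set of words of length $k$, and let $\Per_k(Y)=\{x\in Y:\sigma^kx=x\}$.

Since $X$ is an SFT, there is $r\geq1$ such that, for any $n\geq r$, a sequence lies in $X$ exactly when all its subwords of length $n$ lie in $B_n(X)$. Since $X$ is mixing, there is $g\geq1$ such that any two words $u,v$ of $X$ can be joined into a word $uwv$ of $X$ with $|w|=g$.

\subsection{Pressure and Gibbs measures}

Write $S_kf=\sum_{i=0}^{k-1}f\circ\sigma^i$. For a subshift $Y\subset X$, set
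\begin{equation*}
\Lambda_k(Y)=\sum_{u\in B_k(Y)}\ \sup_{x\in Y\cap[u]}e^{S_kf(x)},
\qquad
Z_k(Y)=\sum_{x\in\Per_k(Y)}e^{S_kf(x)}.
\end{equation*}
The sequence $\Lambda_k(Y)$ is submultiplicative, and the pressure is
\begin{equation}\label{Eqn:Pressure}
P_Y(f)=\lim_k\frac1k\log\Lambda_k(Y)=\inf_k\frac1k\log\Lambda_k(Y),
\end{equation}
with $P_\varnothing(f)=-\infty$. Subtracting a constant from $f$ changes neither $\mu$ nor $P_Y(f)-P_X(f)$, so \textit{we assume from now on that $P_X(f)=0$.} The Gibbs measure $\mu$ is then a $\sigma$-invariant probability measure for which there is $K\geq1$ with
\begin{equation}\label{Eqn:Gibbs}
K^{-1}e^{S_kf(x)}\leq\mu\bigl(x[0,k)\bigr)\leq Ke^{S_kf(x)}\qquad(x\in X,\ k\geq1);
\end{equation}
see \cite[Chapter 1]{Bowen}. Put $c=K^{-1}e^{-g\|f\|_\infty}$.

\begin{lemma}\label{Lemma:Gibbs}
The following statements hold.
\begin{itemize}
\item[(a)] $K^{-1}\mu(B_k(Y))\leq\Lambda_k(Y)\leq K\mu(B_k(Y))$ for every subshift $Y\subset X$.
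\item[(b)] If $\gamma>\gamma_0$ and $n$ is large enough, then $\mu(uv)\leq\gamma^n\mu(u)$ for every word $u$, possibly empty, and every $v\in\cA^n$.
\item[(c)] If $k\geq r+g$, then for each $u\in B_{k-g}(X)$ there is $x\in\Per_k(X)\cap[u]$ with $e^{S_kf(x)}\geq c\mu(u)$. In particular, $Z_k(X)\geq c$.
\item[(d)] $0<\gamma_0<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by summing (\ref{Eqn:Gibbs}). Three applications of (\ref{Eqn:Gibbs}) give $\mu(uv)\leq K^3\mu(u)\mu(v)$, and $K^3\max_{v\in\cA^n}\mu(v)\leq\gamma^n$ for large $n$ by (\ref{Eqn:Gamma}). This proves (b). For (c), choose $w$ of length $g$ with $uwu$ a word of $X$, let $x$ be the periodic repetition of $uw$, and apply (\ref{Eqn:Gibbs}) to $u$.

For (d), clearly $\gamma_0\geq1/|\cA|$. At least two letters occur in $X$, so each word $u$ of $X$ has at least two extensions by $g+1$ letters. By (\ref{Eqn:Gibbs}), each extension has measure at least $\eta\mu(u)$, where $\eta=K^{-2}e^{-(g+1)\|f\|_\infty}$. Each therefore has measure at most $(1-\eta)\mu(u)$, and iterating gives $\gamma_0\leq(1-\eta)^{1/(g+1)}<1$.
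\end{proof}

\subsection{Basics of random SFTs}

Given $k\geq n$ and $x\in X$, let
\begin{equation*}
W(x)=\bigl\{x[i,i+n):0\leq i<k\bigr\},
\end{equation*}
a set of at most $k$ words. Let $\xi_x$ be the indicator of the event $W(x)\cap\cF_n=\varnothing$. By independence,
\begin{equation}\label{Eqn:Xi}
\EE[\xi_x]=\alpha^{|W(x)|},\qquad\EE[\xi_x\xi_y]=\alpha^{|W(x)\cup W(y)|}.
\end{equation}
The symbols $\PP$, $\EE$ and $\Var$ always refer to the random set $\cF_n$.

\section{Pressure of random SFTs}\label{Sect:Main}

The parameters and random variables introduced in the following proof are used again in Sections \ref{Sect:Repeats}--\ref{Sect:Bounds}.

\begin{proof}[Proof of Theorem \ref{Thm:Pressure}]
Lemma \ref{Lemma:Gibbs}(d) gives $0<\gamma_0<1$. Fix $\gamma_0<\gamma<\alpha\leq1$, and take $n\geq r+g$ large enough for Lemma \ref{Lemma:Gibbs}(b). Let $m\geq1$, and set
\begin{equation*}
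k=mn,\qquad\delta=m^2n(\gamma/\alpha)^n.
\end{equation*}
We will take $C\geq1$, so in proving (\ref{Eqn:Quant}) we may assume that $\delta\leq1$. Let $\nu$ be the probability measure on $\Per_k(X)$ given by $\nu(\{x\})=e^{S_kf(x)}/Z_k(X)$, and define
\begin{equation*}
\phi=\int\xi_x\,d\mu(x),\qquad\psi=\int\xi_x\,\alpha^{-|W(x)|}\,d\nu(x).
\end{equation*}
Lemmas \ref{Lemma:First}, \ref{Lemma:Second}, \ref{Lemma:Upper} and \ref{Lemma:Lower} state, in this order, that
\begin{itemize}
\item[(I)] $\EE[\phi]\leq3\alpha^k$;
\item[(II)] $\EE[\psi]=1$ and $\Var[\psi]\leq2K\delta/c$;
\item[(III)] $e^{(k+n-1)P_{Y_n}(f)}\leq K\phi$;
\item[(IV)] $\alpha^k\psi\leq c^{-1}K^2|\cA|^ne^{kP_{Y_n}(f)}$.
\end{itemize}
By (I), (II) and the inequalities of Markov and Chebyshev,
\begin{equation*}
\PP\bigl(\phi>\alpha^k\gamma^{-n}\bigr)\leq3\gamma^n\leq3\delta,
\qquad
\PP\bigl(\psi<1/2\bigr)\leq8K\delta/c.
\end{equation*}
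Suppose that neither event occurs, and write $\Delta=P_{Y_n}(f)-\log\alpha$. Then (III) and (IV) give
\begin{equation*}
e^{(k+n-1)\Delta}\leq K\gamma^{-n}\alpha^{1-n}\leq\bigl(K/\gamma^2\bigr)^n,
\qquad
e^{-k\Delta}\leq\bigl(2K^2|\cA|/c\bigr)^n.
\end{equation*}
Since $k=mn$, it follows that
\begin{equation*}
-\frac1m\log\bigl(2K^2|\cA|/c\bigr)\leq\Delta\leq\frac1m\log\bigl(K/\gamma^2\bigr).
\end{equation*}
This proves (\ref{Eqn:Quant}), with $C$ the largest of these two logarithms and $3+8K/c$. To obtain (\ref{Eqn:Main}), fix $m>C/\epsilon$ and take $0<\rho<\log(\alpha/\gamma)$.
\end{proof}

\section{Repeat probabilities}\label{Sect:Repeats}

Suppose that at each position we try to guess the next $n$ letters of a $\mu$-random point, knowing the preceding letters and using at most $k$ guesses. The following lemma bounds an exponential moment of the number of successes.

\begin{lemma}\label{Lemma:Key}
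For $0\leq i<k$ and $x\in X$, let $T_i(x)\subset\cA^n$ be a set of at most $k$ words that depends only on $x[0,i)$. Let $I_i(x)$ be the indicator of $x[i,i+n)\in T_i(x)$, and put
\begin{equation*}
N=\sum_{i=0}^{k-1}I_i,\qquad N_a=\sum_{j=0}^{m-1}I_{a+jn}\quad(0\leq a<n).
\end{equation*}
Then
\begin{equation*}
\alpha^{-N}\leq\frac1n\sum_{a=0}^{n-1}\alpha^{-nN_a},
\qquad\text{and}\qquad
\int\alpha^{-nN_a}\,d\mu\leq1+2\delta\quad\text{for each }a.
\end{equation*}
\end{lemma}

\begin{proof}
Since $N=\sum_aN_a$, the first claim is the inequality between the arithmetic and geometric means.

For the second, condition on $x[0,i)$ under $\mu$. By Lemma \ref{Lemma:Gibbs}(b), the conditional probability that $I_i=1$ is at most $k\gamma^n$. The conditional mean of $\alpha^{-nI_i}$ is therefore at most $1+k\gamma^n\alpha^{-n}=1+\delta/m$. The earlier indicators $I_{i-n},I_{i-2n},\dots$ are determined by $x[0,i)$. Hence we may integrate out the $m$ factors of $\alpha^{-nN_a}=\prod_j\alpha^{-nI_{a+jn}}$ one at a time, starting with the last. As $\delta\leq1$, this gives
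\begin{equation*}
\int\alpha^{-nN_a}\,d\mu\leq(1+\delta/m)^m\leq e^\delta\leq1+2\delta.\qedhere
\end{equation*}
\end{proof}

\section{Moment bounds}\label{Sect:Moments}

We apply Lemma \ref{Lemma:Key} twice. For (I) the guesses come from the past of the same point, and for (II) they come from a second point.

\begin{lemma}\label{Lemma:First}
We have $\EE[\phi]\leq3\alpha^k$.
\end{lemma}

\begin{proof}
Suppose that $x[i,i+n)=x[j,j+n)$ for some $0\leq j<i$. Then $x[j,i+n)$ has period $i-j$, so $x[i,i+n)$ consists of the first $n$ letters of the infinite word $x[j,i)\,x[j,i)\cdots$. This holds whether or not the two occurrences overlap.

Let $T_i(x)$ be the set of these prefixes of length $n$, one for each $0\leq j<i$. It has at most $k$ elements and depends only on $x[0,i)$. Whenever $I_i(x)=0$, the word $x[i,i+n)$ differs from all the earlier ones, and so $|W(x)|\geq k-N(x)$. By (\ref{Eqn:Xi}) and Lemma \ref{Lemma:Key},
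\begin{equation*}
\EE[\phi]=\int\alpha^{|W(x)|}\,d\mu(x)\leq\alpha^k\int\alpha^{-N}\,d\mu\leq(1+2\delta)\alpha^k\leq3\alpha^k.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{Lemma:Second}
We have $\EE[\psi]=1$ and $\Var[\psi]\leq2K\delta/c$.
\end{lemma}

\begin{proof}
By (\ref{Eqn:Xi}), $\EE[\psi]=1$ and
\begin{equation}\label{Eqn:Var}
\Var[\psi]=\iint\bigl(\alpha^{-|W(x)\cap W(y)|}-1\bigr)\,d\nu(x)\,d\nu(y).
\end{equation}
Fix $y$, and take $T_i(x)=W(y)$ for all $i$ and $x$. Then $|W(x)\cap W(y)|\leq N(x)$ and $N_a=N_0\circ\sigma^a$. The measure $\nu$ is $\sigma$-invariant, because $\sigma$ permutes $\Per_k(X)$ and preserves $S_kf$ on that set. So, by the first claim of Lemma \ref{Lemma:Key}, the inner integral in (\ref{Eqn:Var}) is at most $\int(\alpha^{-nN_0}-1)\,d\nu$.

The function $\alpha^{-nN_0}-1$ is non-negative and depends only on $x[0,k)$. A point $x\in\Per_k(X)$ is determined by this word, and $\nu(\{x\})\leq(K/c)\,\mu(x[0,k))$ by (\ref{Eqn:Gibbs}) and Lemma \ref{Lemma:Gibbs}(c). The second claim of Lemma \ref{Lemma:Key} now gives
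\begin{equation*}
\int\bigl(\alpha^{-nN_0}-1\bigr)\,d\nu\leq\frac Kc\int\bigl(\alpha^{-nN_0}-1\bigr)\,d\mu\leq\frac{2K\delta}{c}.
\end{equation*}
Integrating over $y$ completes the proof.
\end{proof}

\section{Bounds on pressure}\label{Sect:Bounds}

Estimates (III) and (IV) hold for every choice of $\cF_n$. Their proofs follow the same ideas as those in \cite[Section 6]{McGoff2018}.

\begin{lemma}\label{Lemma:Upper}
We have $e^{(k+n-1)P_{Y_n}(f)}\leq K\phi$.
\end{lemma}

\begin{proof}
Let $\ell=k+n-1$. If $x[0,\ell)\in B_\ell(Y_n)$, then $\xi_x=1$. By (\ref{Eqn:Pressure}) and Lemma \ref{Lemma:Gibbs}(a), we get $e^{\ell P_{Y_n}(f)}\leq\Lambda_\ell(Y_n)\leq K\mu(B_\ell(Y_n))\leq K\phi$.
\end{proof}

\begin{lemma}\label{Lemma:Lower}
We have $\alpha^k\psi\leq c^{-1}K^2|\cA|^ne^{kP_{Y_n}(f)}$.
\end{lemma}

\begin{proof}
A point $x\in\Per_k(X)$ has $\xi_x=1$ exactly when $x\in Y_n$. Since $|W(x)|\leq k$ and $Z_k(X)\geq c$, it follows that $\alpha^k\psi\leq Z_k(Y_n)/c$. It therefore suffices to show that, for each $v\in\cA^n$, the points of $[v]$ contribute at most $K^2e^{kP_{Y_n}(f)}$ to $Z_k(Y_n)$.

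Let $G=\{x[0,k):x\in\Per_k(Y_n)\cap[v]\}$. By (\ref{Eqn:Gibbs}), the contribution in question is at most $K\mu(G)$. Each $u\in G$ begins with $v$, and $uv$ is a word of $Y_n$. In a bi-infinite concatenation of elements of $G$, every subword of length $n$ lies inside some such $uv$, so the concatenation belongs to $Y_n$. If a concatenation $z$ has $z[0,qk)=u_1\cdots u_q$ with all $u_j\in G$, then $e^{S_{qk}f(z)}\geq\prod_jK^{-1}\mu(u_j)$ by (\ref{Eqn:Gibbs}). Summing over $u_1,\dots,u_q$ gives
\begin{equation*}
\Lambda_{qk}(Y_n)\geq\bigl(K^{-1}\mu(G)\bigr)^q.
\end{equation*}
Letting $q\to\infty$, we obtain $\mu(G)\leq Ke^{kP_{Y_n}(f)}$, as required.
\end{proof}

The proof of Theorem \ref{Thm:Pressure} is now complete. Below $\gamma_0$, a single periodic orbit prevents convergence to $P_X(f)+\log\alpha$.

\begin{proposition}\label{Prop:Sharp}
If $0<\alpha<\gamma_0$, then there is $\epsilon>0$ such that
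\begin{equation*}
\inf_n\PP\bigl(P_{Y_n}(f)\geq P_X(f)+\log\alpha+\epsilon\bigr)>0.
\end{equation*}
\end{proposition}

\begin{proof}
Choose $\beta\in(\alpha,\gamma_0)$. There are arbitrarily long words $u$ with $\mu(u)\geq\beta^{|u|}$. For a long enough such word, Lemma \ref{Lemma:Gibbs}(c) gives a point $x$ of period $p=|u|+g$ with $e^{S_pf(x)}\geq c\beta^p>\alpha^p$. For every $n$, this point has at most $p$ distinct subwords of length $n$, so it lies in $Y_n$ with probability at least $\alpha^p$. On that event, $P_{Y_n}(f)\geq S_pf(x)/p$. Take $\epsilon=S_pf(x)/p-\log\alpha$.
\end{proof}

\section{Connection between pressure and escape rate}\label{Sect:Escape}

The following identity is known; see \cite[Proposition 7.1]{McGoff2018} and the references given there. We prove it by the pigeonhole principle.

\begin{proposition}\label{Prop:Escape}
For $n\geq r$ and any $\cF_n\subset B_n(X)$, the limit $\varrho(\mu:H_n)$ exists in $[-\infty,0]$ and equals $P_{Y_n}(f)-P_X(f)$.
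\end{proposition}

\begin{proof}
Let $L=|\cA|^n$, let $k\geq1$ be arbitrary, and let $x\in M_{k+2L}$. The words $x[i,i+n)$, for $0\leq i<k+2L$, form a path in the graph on $B_n(X)\setminus\cF_n$ whose edges are given by overlaps of $n-1$ letters. Some vertex repeats among the first $L+1$, and some vertex repeats among the last $L+1$. Traversing the first cycle forever into the past and the second forever into the future produces a point of $Y_n$ that agrees with $x$ on $[L,L+k)$. Thus $x[L,L+k)\in B_k(Y_n)$.

Conversely, if $x[0,k+2L+n-1)$ is a word of $Y_n$, then $x\in M_{k+2L}$. By the invariance of $\mu$,
\begin{equation*}
\mu\bigl(B_{k+2L+n-1}(Y_n)\bigr)\leq\mu(M_{k+2L})\leq\mu\bigl(B_k(Y_n)\bigr).
\end{equation*}
By Lemma \ref{Lemma:Gibbs}(a), both outer terms have exponential growth rate $P_{Y_n}(f)$ as $k\to\infty$. Since $P_X(f)=0$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Escape}]
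By Proposition \ref{Prop:Escape}, for $n\geq r$ the event in Theorem \ref{Thm:Escape} is the event in (\ref{Eqn:Main}).
\end{proof}

\end{document}
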